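# Gaussian and Gumbel edge fluctuations in harmonically confined Riesz gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ particles in a one-dimensional harmonic trap at fixed temperature, repelling through the potential $\mathrm{sgn}(k)\,r^{-k}$. The limit law of the rightmost position $x_{\max}$ was known for the log-gas ($k\to0$) and the one-component plasma ($k=-1$). We determine it, with proofs, for every other $k>-2$. It is Gaussian for $k>0$ and for $-2<k<-1$. It is Gumbel for $-1<k<0$, with explicit centring and scale. We also obtain the fluctuation exponent $\eta_k$ in closed form. This answers two questions of Kethepalli et al. and disproves their conjectured formula for $\eta_k$ throughout its range.

## 1. Introduction

The outermost particle of a trapped gas is a sensitive probe of its correlations. With long-range repulsion the classical theory of extremes does not apply, and few cases have been solved. A natural test family is the Riesz gas, with Gibbs weight $e^{-\beta E}$ and energy

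$$E=\sum_{i=1}^N\frac{x_i^2}{2}+\sum_{i<j}g(x_i-x_j),\qquad g(x)=\mathrm{sgn}(k)|x|^{-k},\quad k>-2. \tag{1}$$

A coupling constant in front of $g$ can be absorbed by rescaling $x$ and $\beta$. For large $N$ the gas fills an interval whose length is of a known order $L=L_N$ [2].

Two members of the family are solvable. For the log-gas, $x_{\max}/L$ fluctuates on the scale $N^{-2/3}$ according to the Tracy–Widom law [3]. For $k=-1$ the scale is $N^{-1}$, and the law solves a non-local differential equation [4].

Kethepalli, Kulkarni, Kundu, Majumdar, Mukamel and Schehr [1] studied general $k$. They computed the large deviation functions of $x_{\max}$ and found a third-order transition between them. For the typical fluctuations they relied on simulations with $N\le512$. These suggested that $x_{\max}/L$ has standard deviation of order $N^{-\eta_k}$ and a limit law that is in general non-Gaussian. They conjectured

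$$\eta_k^{(c)}=\frac{4}{(k+2)(3-k)}\quad(-2<k<-1),\qquad \eta_k^{(c)}=\frac{k+4}{3(k+2)}\quad(-1<k<0), \tag{2}$$

and posed the determination of $\eta_k$ and of the limit law as open problems.

Later work has extended the hard-wall problem to higher dimensions [7, 8]. It has also treated linear statistics and bulk rigidity [9–12]. At the edge, the value $\eta_2=5/6$ was found numerically [5] and derived within the harmonic approximation [6]. Gumbel limits are known when the temperature diverges with $N$ [13]. To our knowledge, neither the exponent nor the limit law has been established at fixed temperature for any $k\ne0,-1$.

Here we establish both for all such $k$. Several ingredients have precedents:

- The Brascamp–Lieb inequality [14] was combined with Stein's method for the circular Riesz gas by Boursier [10], and with resistance bounds by Pei [12].
- Combining one-particle moves with potential theory goes back to Lieb's separation argument (see [15]). Thoma [16] developed a maximum principle at positive temperature.
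- Expansion around a thermal mean-field density, and its use for Poisson limits, appear in [16–18].

The main new steps are a count of the particles down to the outermost gap, a hidden convexity of $E$ for $k<-1$, and the asymptotics of the thermal boundary layer for $-1<k<0$.

Section 2 fixes notation and Section 3 states the results. They are proved in Section 4 and discussed in Section 5. Three deterministic estimates are proved in the appendices.

## 2. Properties of the Riesz gas and notation

Order the particles as $x_{\max}=x_1>\dots>x_N$, and call $[x_N,x_1]$ the *hull*. The gaps are $d_i=x_i-x_{i+1}$, with the convention $d_0=d_N=\infty$. Put

$$\nu=\sum_j\delta_{x_j},\qquad t_j=x_1-x_j,\qquad M(t)=\#\{j:t_j\le t\}.$$

The total potential, and the potential felt by particle $i$, are

$$U(y)=y^2/2+g*\nu(y),\qquad U_i(y)=U(y)-g(y-x_i).$$

The Hessian of $E$ is denoted by $H$.

The limiting density behaves like the power $\gamma$ of the distance to the edge [2], where

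$$(L,\gamma)=\begin{cases}(N^{1/(k+2)},\ (k+1)/2),&k<1,\\ ((N\log N)^{1/3},\ 1),&k=1,\\ (N^{k/(k+2)},\ 1/k),&k>1.\end{cases}$$

Set $\delta=L^{-\gamma/(1+\gamma)}$. For $k\neq1$ we have $N(\delta/L)^{1+\gamma}=1$, so $\delta$ is the expected spacing at the edge.

For $k<1$ write $s=(1-k)/2=1-\gamma$, and for $k<0$ write $a=-k$. For $k<1$ the equilibrium density of mass $N$ is [2, 7]

$$\rho(x)=A(R^2-x^2)_+^\gamma,\qquad A=\frac{\sin\pi\gamma}{2\pi\gamma|k|},\qquad A(2R)^{k+2}\frac{\Gamma(1+\gamma)^2}{\Gamma(k+3)}=N.$$

It satisfies $y^2/2+g*\rho(y)=\mu_0+\zeta(y)$, with $\mu_0$ constant and $\zeta=0$ on $[-R,R]$. Beta integrals give $\zeta'(R+)=0$, and also $\zeta''(R+)=0$ if $k<-1$. For $y>R$ they give

$$\zeta'''(y)=-|k|(k+1)(k+2)N(y^2-R^2)^{-1-\gamma}.$$

Hence $\zeta$ is positive and convex for $y>R$. For $\ell\le L$,

$$\zeta(R+\ell)=\kappa\,\ell^{1+s}\big(1+O((\ell/L)^c)\big),\qquad \kappa=\frac{\Gamma(1+\gamma)\,(2R)^\gamma}{\Gamma(k+2)\,\Gamma(2+s)}, \tag{3}$$

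and this expansion may be differentiated.

Throughout, $k$ and $\beta$ are fixed and $N$ is large. The positive constants $c,C$ depend only on $k,\beta$ and may change from line to line. The symbol $\asymp$ means equality up to such constants. A quantity is *negligible* if it is $O(N^{-D})$ for every $D$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Finally, $\tau=(\log N)^2$.

## 3. Summary of the results

Neighbouring particles at the edge have interaction energy of size $\delta^{-k}$. This grows like a power of $N$ if $k(k+1)>0$, and decays like a power of $N$ if $k(k+1)<0$. The two cases have different limit laws.

**Theorem 1.** Let $k>0$ or $-2<k<-1$. The law of $(x_{\max}-\mathbb Ex_{\max})/\sqrt{\mathrm{Var}\,x_{\max}}$ is within $N^{-c}$ of the standard Gaussian in total variation. For $k\neq1$,

$$\mathrm{Var}\,x_{\max}\asymp\delta^{k+2}=\begin{cases}N^{-(k+1)/(k+3)},&k<1,\\ N^{-k/(k+1)},&k>1.\end{cases}$$

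For $k=1$ the variance is $N^{-1/2+o(1)}$. The same estimates hold for $(H^{-1})_{11}$ at a ground state.

For $-1<k<0$ define

$$\lambda=(\beta\kappa)^{-1/(1+s)},\qquad n=A(2R)^\gamma\lambda^{1+\gamma},\qquad \omega=e^{-\pi\gamma\cot\pi\gamma}.$$

Here $\lambda$ is the width of a thermal boundary layer, and it decays like a power of $N$. The layer holds about $n\asymp\lambda^{k}$ particles. Let $b\sim(\log n)^{1/(1+s)}$ be the positive solution of

$$n\,\omega\, b^k e^{-b^{1+s}}=1+s.$$

**Theorem 2.** Let $-1<k<0$. For every real $u$,

$$\mathbb P\left[x_{\max}\le R+\lambda b+\frac{\lambda u}{(1+s)b^s}\right]\longrightarrow e^{-e^{-u}},$$

and all moments of the rescaled variable converge. In particular

$$\frac{\sqrt{\mathrm{Var}\,x_{\max}}}{L}\sim\frac{\pi\lambda}{\sqrt6\,(1+s)b^sL}\asymp N^{-\frac4{(k+2)(3-k)}}(\log N)^{-\frac{1-k}{3-k}}.$$

Table 1 lists the resulting exponents, defined by $\sqrt{\mathrm{Var}\,x_{\max}}/L=N^{-\eta_k+o(1)}$.

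| Range | $\eta_k$ | Limit law |
|---|---|---|
| $k\ge1$ | $\dfrac{k}{k+2}+\dfrac{k}{2(k+1)}$ | Gaussian |
| $0<k<1$ | $\dfrac1{k+2}+\dfrac{k+1}{2(k+3)}$ | Gaussian |
| $-1<k<0$ | $\dfrac4{(k+2)(3-k)}$ | Gumbel |
| $-2<k<-1$ | $\dfrac1{k+2}+\dfrac{k+1}{2(k+3)}$ | Gaussian |

*Table 1. Typical fluctuations of $x_{\max}$.*

The exponent passes continuously through the known values $\eta_{-1}=1$ and $\eta_0=2/3$, and it gives $\eta_2=5/6$. It differs from (2) at every point of both intervals. For example, $\eta_{-1/2}=16/21$ instead of $7/9$, and $\eta_{-3/2}=11/6$ instead of $16/9$.

## 4. Distribution of $x_{\max}$

### 4.1 Stable configurations

Call a configuration *stable* if $|\sum_i x_i|\le N$ and neither of the following moves can lower $E$ by more than $\tau$:

1. moving one particle to any other point;
2. for $k\ge1$ only, translating the first $m$ or the last $m$ particles rigidly, without crossing the others.

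Ground states are stable. The condition on the first move reads

$$U_i(x_i)\le U_i(y)+\tau\qquad\text{for all } i,\ y. \tag{4}$$

We set $\mu=\min U$ if $k>0$, and $\mu=U(x_1)$ if $k<0$.

**Lemma 3.** The configuration is stable w.o.p., and stable configurations have $\max_i|x_i|\le CL$. Each fixed moment of $|x|$, and of $1/d_i$ if $k>0$, is bounded by a power of $N$.

*Proof.* We have $E\ge|x|^2/4-N^C$ everywhere, and $E\le N^C$ on a cube of side $1/2$. Hence $\mathbb Ee^{\beta E/2}\le e^{N^C}$. This gives the moment bounds, and it shows that $E\le N^C$ w.o.p.

Condition on the line in configuration space along which a given move acts, using unordered labels for the first move. Suppose the minimum $E_*$ of $E$ on this line is at most $N^C$. At the minimiser $|x|\le N^C$, and for $k>0$ all distances exceed $N^{-C}$. So $E\le E_*+1$ on a segment of length $N^{-C}$. On the other hand, $\int e^{-\beta(E-E_*)/2}\le N^C$ along the line. The conditional probability that $E>E_*+\tau$ is therefore at most $N^Ce^{-\beta\tau/2}$. Take a union bound over the moves, and note that $\sum_i x_i$ is centred Gaussian with variance $N/\beta$.

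For $k>0$, (4) gives $x_i^2/2\le U_i(x_i)\le\mu+\tau$. Averaging $U$ over the points of $[0,L]$ at distance at least $L/4N$ from all particles gives $\mu\le CL^2$. For $k<0$, (4) with $y=0$ gives $X^2/2-N(2X)^a\le\tau$, where $X=\max_i|x_i|$. ∎

**Lemma 4.** Consider a stable configuration.

(a) If $k>0$, then on the hull
$$0\le U(y)-\mu\le2\max_j|y-x_j|^{-k}+\tau. \tag{5}$$
If moreover $U''\ge N^c$ on the hull, then all gaps are at most $N^{-c'}$ for some $c'>0$.

(b) If $k<-1$, then $|U'(x_i)|\le\tau$. With $u=|y-x_i|$,
$$|U(y)-U(x_i)|\le C(u^a+\tau u)\qquad\text{if $y$ is in the hull or } u\le1. \tag{6}$$

*Proof.* (a) On a gap, remove from $U$ the terms of the two endpoints. The remainder is convex and is at most $\mu+\tau$ at both ends, which proves (5). A second difference over the middle half of the gap then gives $N^cd_i^2\le C(d_i^{-k}+\tau)$.

(b) The derivative bound follows from (4) and $U_i''\le1$. Also, (4) reads $U(y)\ge U(x_i)-u^a-\tau$. For $u\le1$ these two facts and the concavity of $U-y^2/2$ give (6).

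For $u\ge1$ it remains to prove the upper bound. Note that $|U(x_i)-U(x_j)|\le|x_i-x_j|^a+\tau$. Inside a gap $U''''<0$, so $U$ lies below its cubic Hermite interpolant at the endpoints. If the gap has length $d$ and $z$ is its endpoint nearer to $x_i$, then
$$U(y)\le U(z)+3(d^a+\tau)|y-z|^2/d^2+2\tau|y-z|.$$
This proves (6). ∎

The next result counts the particles near the edge. It is proved in Appendix A.

**Proposition 5.** Let $0<k<1$ or $-2<k<-1$. A stable configuration satisfies $|\nu(I)-\rho(I)|\le N^{1-c}$ for all intervals $I$, and

$$M(t)\asymp(1+t/\delta)^{1+\gamma}\qquad(0\le t\le L), \tag{7}$$

$$|U(x_1+\ell)-\mu|\le C\delta^{-k}(1+\ell/\delta)^{1+s}\qquad(\delta\le\ell\le L). \tag{8}$$

For $k<-1$, (8) holds for all $\ell\ge0$.

### 4.2 A criterion for Gaussian fluctuations

Where $H$ is positive definite, put $\mathcal D[F]=\nabla F\cdot H^{-1}\nabla F$. Let $\mathcal C$ be a convex set on which $H$ is positive definite, and let primes denote the Gibbs measure conditioned on $\mathcal C$. The Brascamp–Lieb inequality [14] states that $\mathrm{Var}'F\le\beta^{-1}\mathbb E'\mathcal D[F]$.

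**Proposition 6.** Let $k>0$ or $k<-1$. Let $\mathcal C$ be a convex set of ordered configurations that contains the stable ones, with all gaps at least 1 if $k<-1$. Suppose that on $\mathcal C$ the Hessian is positive definite and

$$H=\sum_\alpha w_\alpha(x)\,\mathbf b_\alpha\mathbf b_\alpha^T,$$

with constant vectors $\mathbf b_\alpha$ and smooth weights $w_\alpha>0$. Suppose that each moment of $w_\alpha^{\pm1}$, $|\nabla w_\alpha|$ and $\|H^{\pm1}\|$ on $\mathcal C$ is bounded by a power of $N$. Consider the following properties of stable configurations:

- **(G1)** $\mathcal D[\log w_\alpha]\le N^{-c}$ for all $\alpha$;
- **(G2)** $H_{11}\le C\delta^{-k-2}$;
- **(G3)** $u_1^2\le C\delta^{k+2}\,u\cdot Hu$ for all $u\in\mathbb R^N$.

Property (G1) implies the total variation bound of Theorem 1. With $\bar H=\mathbb E'H$, it also implies

$$\mathrm{Var}\,x_1=(1+O(N^{-c}))\,\sigma^2,\qquad\sigma^2=\beta^{-1}(\bar H^{-1})_{11}.$$

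Properties (G2) and (G3) imply $\sigma^2\asymp\delta^{k+2}$.

*Proof.* By the moment bounds, unstable configurations contribute negligibly to every expectation below. Brascamp–Lieb and (G1) give $\mathrm{Var}'w_\alpha^{\pm1}\le N^{-c}\,\mathbb E'w_\alpha^{\pm2}$, hence $\mathrm{Var}'w_\alpha^{\pm1}\le N^{-c}(\mathbb E'w_\alpha^{\pm1})^2$. With $\bar w_\alpha=\mathbb E'w_\alpha$, it follows that

$$\bar w_\alpha\mathbb E'w_\alpha^{-1}-1=-\mathrm{Cov}'(w_\alpha,w_\alpha^{-1})\le N^{-c}\,\bar w_\alpha\mathbb E'w_\alpha^{-1}.$$

Therefore $\mathbb E'[(w_\alpha-\bar w_\alpha)^2/w_\alpha]\le N^{-c}\bar w_\alpha$.

Put $v=\bar H^{-1}\mathbf e_1$ and $\Xi=v\cdot\nabla E$. Then $\nabla(\Xi-x_1)=(H-\bar H)v$. By Brascamp–Lieb and Cauchy–Schwarz,

$$\mathrm{Var}'(\Xi-x_1)\le\frac1\beta\sum_\alpha\mathbb E'\frac{(w_\alpha-\bar w_\alpha)^2}{w_\alpha}(\mathbf b_\alpha\cdot v)^2\le\frac{N^{-c}}\beta\, v\cdot\bar Hv=N^{-c}\sigma^2.$$

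Let $X=(x_1-\mathbb Ex_1)/\sigma$. For Lipschitz $\psi$, integration by parts under the full Gibbs measure gives $\mathbb E[\Xi\,\psi(X)]=\sigma\,\mathbb E\psi'(X)$ up to a negligible error. Indeed, for $k>0$ the density vanishes at collisions. For $k<-1$ we insert the cutoff $\min(1,\min_id_i)$, which equals 1 w.o.p.

Taking $\psi=1$ shows that $\mathbb E\Xi$ is negligible, so $\|\Xi/\sigma-X\|_2\le N^{-c}$. Thus, up to a negligible error,

$$|\mathbb E[X\psi(X)-\psi'(X)]|\le N^{-c}\|\psi(X)\|_2 .$$

The choice $\psi(X)=X$ gives the variance. By Stein's lemma [19], the total variation distance to the Gaussian is at most the supremum of the left side over $|\psi|,|\psi'|\le2$.

Finally, $(\bar H^{-1})_{11}=\sup_u u_1^2/(u\cdot\bar Hu)\ge1/\bar H_{11}$. Averaging (G2) and (G3) gives $\sigma^2\asymp\delta^{k+2}$. ∎

Ground states are stable, so (G2) and (G3) also give the last assertion of Theorem 1.

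For $k>0$ we take for $\mathcal C$ the set of all ordered configurations, and use

$$u\cdot Hu=|u|^2+\sum_{i<j}g''(x_i-x_j)(u_i-u_j)^2. \tag{9}$$

The moment conditions follow from Lemma 3. Keeping only nearest neighbours in (9) gives

$$\mathcal D[x_i-x_j]\le C\sum_{l=i}^{j-1}d_l^{k+2}\le C\Big(\max_{0<l<N}d_l\Big)^k(x_i-x_j)^2. \tag{10}$$

So for $k>0$, (G1) holds as soon as all gaps are at most $N^{-c}$.

### 4.3 Regime 1: short-ranged interactions ($k\ge1$)

Put $\delta_m=(mL)^{-1/(k+1)}=\delta\, m^{-1/(k+1)}$. Translating the first $m$ particles to the right by $d_m$ lowers the interaction energy by at least $cd_m^{-k}$. It raises the trap energy by at most $CmLd_m$. Stability therefore gives

$$d_m\ge c\delta_m,\qquad t_j\ge c\delta j^{k/(k+1)}\quad(j\ge2). \tag{11}$$

Summing $t_j^{-k-2}$ proves (G2).

Now let $k>1$ and $m\le N/2$. By (11) all gaps exceed $cL/N$. Since $|\sum_i x_i|\le N$, this implies $\sum_{i\le m}x_i\ge cmL$.

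Suppose that $d_m=B\delta_m$ with $B\ge2$, and translate the first $m$ particles to the left by $\delta_m$. The trap energy falls by at least $cmL\delta_m=c\delta_m^{-k}\gg\tau$. For $i\le m<j$ we have $x_i-x_j\ge c\delta_j(B+j-i)$. Among such pairs with $j-i=p$, the indices $j$ sum to at most $2mp$. Hence the interaction energy rises by at most

$$C\delta_mL\sum_{i\le m<j}\frac{j}{(B+j-i)^{k+1}}\le CmL\delta_m\sum_{p\ge1}\frac p{(B+p)^{k+1}}\le CB^{1-k}\,mL\delta_m.$$

Stability forces $B\le C$. By reflection, $d_m\le C\delta_{\min(m,N-m)}$ for all $m$, which proves (G1).

This also gives $\sum_m d_m^{k+2}\le C\delta^{k+2}$. By (10), $(u_1-u_j)^2\le C\delta^{k+2}u\cdot Hu$ for every $j$. Some $j$ has $u_j^2\le|u|^2/N\le\delta^{k+2}u\cdot Hu$, and (G3) follows.

This proves Theorem 1 for $k>1$. The marginal case $k=1$ is completed in Appendix C.

### 4.4 Regime 2: weakly long-ranged interactions ($-1<k<1$)

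#### The case $0<k<1$

*Proof of (G1).* Take $t=LN^{-\epsilon}$ with $\epsilon>0$ small. By (7), $M(t)$ exceeds the discrepancy $N^{1-c}$ of Proposition 5, so $x_1\le R+t$. Likewise $x_N\ge-R-t$. Every point of the hull therefore has at least $cN(t/L)^{1+\gamma}$ particles within distance $2t$. This gives $U''\ge cN^{\epsilon\gamma}$ on the hull, and Lemma 4(a) applies.

*Proof of (G2).* Every term of $U_1$ is convex to the right of $x_2$. With (4) and (8) this gives

$$d_1^{-k}-2\delta^{-k}\le U_1(x_1)-2U_1(x_1+\delta)+U_1(x_1+2\delta)\le\tau+C\delta^{-k}.$$

So $d_1\ge c\delta$. Since $k+2>1+\gamma$, (7) yields $\sum_{j\ge2}t_j^{-k-2}\le C\delta^{-k-2}$.

*Proof of (G3).* Let $S_{-1}=\{1\}$ and $S_p=\{j:t_j\le2^p\delta\}$ for $p\ge0$, stopping when $S_p$ contains all particles. Let $\bar u_p$ be the mean of $u$ over $S_p$. By (7), (9) and the identity $2(1+\gamma)=k+3$,

$$(\bar u_p-\bar u_{p+1})^2\le\frac{1}{|S_p||S_{p+1}|}\sum_{i\in S_p,\ j\in S_{p+1}}(u_i-u_j)^2\le C\,2^{-p}\delta^{k+2}\,u\cdot Hu. \tag{12}$$

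The square of the last mean is at most $|u|^2/N$. Summing the square roots proves (G3), and hence Theorem 1 in this range.

#### The case $-1<k<0$

We use three standard facts about the fractional Laplacian of order $s\in(1/2,1)$ [20, 21]:

- $(-\Delta)^sg$ is a positive multiple of the Dirac mass.
- A continuous potential of a signed measure, if it tends to $-\infty$, attains its maximum on the support of the positive part of the measure.
- Where $(-\Delta)^sF$ is locally Hölder continuous, it is given pointwise by the usual singular integral. In particular it is nonnegative there at a global maximum of $F$.

*Step 1: a priori bounds.* Put $h=g*(\nu-\rho)$, so that $U=\mu_0+\zeta+h$. For a stable configuration and $x'\in[-R,R]$, (4) gives

$$\zeta(x_i)+h(x_i)\le h(x')+|x_i-x'|^a+\tau. \tag{13}$$

The function $h-|\cdot-x'|^a$ is the potential of $\nu+\delta_{x'}-\rho$, so it is maximal at a particle or at $x'$. Thus $h(x)\le h(x')+|x-x'|^a+\tau$ for all real $x$. For fixed $x$, the function $-h-|\cdot-x|^a$ is maximal on $[-R,R]\cup\{x\}$. Therefore

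$$|h(x)-h(x')|\le|x-x'|^a+\tau\qquad\text{for all real }x,x'. \tag{14}$$

By (13) and (14), $\zeta(x_1)\le2|x_1-R|^a+2\tau$. Then (3) and the convexity of $\zeta$ give $x_1\le R+\lambda\tau$.

Let $Y=\tau^{3/a}$, $\Lambda=[R-\lambda Y,R+\lambda Y]$ and $m=\nu(\Lambda)$. For a fixed smooth, compactly supported $\chi$, moving $(-\Delta)^s$ onto the test function and using (14) gives

$$\int\chi\Big(\frac{x-R}r\Big)\,d(\nu-\rho)=O(1+\tau r^{-a}).$$

Taking $r=\lambda Y$ shows that $m\asymp nY^{1+\gamma}$. In particular $x_1\in\Lambda$ and $m|\Lambda|^a\le\tau^C$.

*Step 2: mean field in the window.* Condition on the particles outside $\Lambda$. Let $\tilde\nu$ be a measure of mass $m$ on $\Lambda$ with density proportional to

$$\exp\big[-\beta\big(x^2/2+g*\nu|_{\Lambda^c}+g*\tilde\nu\big)\big].$$

It exists by Schauder's theorem, since $g$ is continuous. Because $g(0)=0$, the conditional law of the $m$ unordered particles in $\Lambda$ is exactly proportional to

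$$e^{-\beta\mathcal I/2}\,(\tilde\nu/m)^{\otimes m},\qquad\mathcal I=\iint g(x-x')\,d(\nu|_\Lambda-\tilde\nu)^{\otimes2}\ge0.$$

Under the product measure, $\mathcal I$ has mean at most $m|\Lambda|^a$. By Jensen's inequality the normalising constant is at least $e^{-\beta m|\Lambda|^a/2}$. Hence $\mathcal I\le m|\Lambda|^a+\tau\le\tau^C$ w.o.p.

Put $\tilde h=g*(\nu|_{\Lambda^c}+\tilde\nu-\rho)$. Cauchy–Schwarz for the energy form on measures of zero mass gives

$$|(h-\tilde h)(x)-(h-\tilde h)(x')|\le(2\,\mathcal I\,|x-x'|^a)^{1/2}. \tag{15}$$

Both $m$ and $\tilde h$ depend only on the exterior configuration. By (14) and (15), that configuration satisfies w.o.p.

$$m\asymp nY^{1+\gamma},\qquad|\tilde h(R+\lambda y)-\tilde h(R)|\le2\tau+N^{-c}|y|^a\quad(y\in\mathbb R). \tag{16}$$

From now on we fix such an exterior configuration. Appendix B proves the following lemma.

**Lemma 7.** Assume (16). In the variable $y=(x-R)/\lambda$, the density of $\tilde\nu$ is $(1+o(1))\,n\omega\, y^\gamma e^{-y^{1+s}}$, uniformly for $b/2\le y\le\tau$.

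*Step 3: Poisson limit.* Let $D$ be the interval $b+u/((1+s)b^s)\le y\le\tau$, and suppose its left endpoint is at least $b/2$. By Lemma 7 and the definition of $b$, $\tilde\nu(D)\to e^{-u}$ for fixed $u$. Moreover $\tilde\nu(D)\le Ce^{-u}$ for $u\ge0$, and $\tilde\nu(D)\ge ce^{|u|/2}$ for $u\le0$.

Tag one of the $m$ particles. By (15), for w.o.p. configurations of the others, its conditional law has density $1+O(N^{-c})$ with respect to $\tilde\nu/m$. Let $Z=\nu(D)$, and let $Z'$ count the untagged particles in $D$. Up to negligible errors, exchangeability gives

$$(j+1)\,\mathbb P[Z=j+1]=m\,\mathbb P[\text{tagged particle in }D,\ Z'=j]=(1+O(N^{-c}))\,\tilde\nu(D)\,\mathbb P[Z'=j].$$

Summing over $j$ gives $\mathbb EZ\le2\tilde\nu(D)$, and $j=0$ gives $\mathbb P[Z=0]\le2/\tilde\nu(D)$, again up to negligible errors. For fixed $u$ the variable $Z$ is tight, and $\mathbb P[Z\ne Z']=\mathbb EZ/m\to0$. The recursion then identifies every limit of $Z$ as Poisson with mean $e^{-u}$. Since $x_1\le R+\lambda\tau$ w.o.p., the Gumbel limit follows.

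The two inequalities also give exponential tails for the rescaled maximum as long as $y\ge b/2$. The event $y<b/2$ has probability at most $Ce^{-cb^{1+s}}\le N^{-c}$, and $|y|\le Y$ w.o.p. Together with Lemma 3, this bounds every moment uniformly in $N$. Theorem 2 follows. ∎

### 4.5 Regime 3: strongly long-ranged interactions ($-2<k<-1$)

Here the pair potential is concave and $E$ is not convex. We show that $E$ is nevertheless convex on a convex set containing all stable configurations.

Put $q=2-a\in(0,1)$, $K(x)=a(a-1)|x|^{-q}$ and $r_i=\min(d_{i-1},d_i)$. Then

$$H_{ij}=K(x_i-x_j)\quad(i\ne j),\qquad H_{ii}=U_i''(x_i)=1-\sum_{j\ne i}K(x_i-x_j).$$

In this regime $\delta$ is a positive power of $N$.

*Step 1: separation.* For a stable configuration, (6), (8) and the mirror image of (8) give

$$|U(y)-U(x_i)|\le C\delta^a(1+|y-x_i|/\delta)^{1+s}\qquad(y\in\mathbb R).$$

Let $P$ be the probability density proportional to $(x^2+\delta^2)^{-a/2}$. The substitution $x=\delta\tan\vartheta$ shows that

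$$K*P(x)=a(a-1)(x^2+\delta^2)^{-q/2}\le K(x).$$

Since $P''$ decays like $|x|^{-a-2}$ and $s<a$, for $|y-x_i|\le\delta$ we obtain

$$1-\sum_jK*P(y-x_j)=\big((U-U(x_i))*P''\big)(y)=O(\delta^{-q}).$$

Hence $U_i''(y)\le C\delta^{-q}-K(y-x_{i+1})$ for such $y$ and $i<N$. In particular (G2) holds.

Suppose $d_i\le r=\epsilon\delta$, with $\epsilon$ a small constant. Then $U_i''\le-cr^{-q}$ on $[x_i-r,x_i+r]$. One of the moves $x_i\to x_i\pm r$ would lower $E$ by $cr^a\gg\tau$. Therefore all gaps are at least $c\delta$.

*Step 2: decomposition of $H$.* Set $H_{0,j}=H_{i,N+1}=0$. Telescoping gives

$$H=\sum_{l\le m}w_{lm}\mathbf 1_{[l,m]}\mathbf 1_{[l,m]}^T,\qquad w_{lm}=H_{lm}-H_{l-1,m}-H_{l,m+1}+H_{l-1,m+1}.$$

For $l<m$,

$$w_{lm}=\int_0^{d_{l-1}}\!\!\int_0^{d_m}K''(x_l-x_m+u+v)\,dv\,du>0. \tag{17}$$

On the diagonal, $w_{ii}=H_{ii}-K(d_{i-1})-K(d_i)+K(d_{i-1}+d_i)$. We claim that stable configurations satisfy

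$$w_{ii}\ge\frac{aq}4\big(d_{i-1}^{-q}+d_i^{-q}\big). \tag{18}$$

Let $1<i<N$, and let $F$ be $U'$ with the terms of particles $i-1,i,i+1$ removed. Then $F'''\le0$ on $[x_{i+1},x_{i-1}]$. So $F'(x_i)$ is at least the slope at $x_i$ of the quadratic that interpolates $F$ at these three particles.

The three values of $F$ follow from $U'(x_j)=O(\tau)$. The errors $O(\tau)$ change the slope by $O(\tau/r_i)=o(r_i^{-q})$, and we set them aside. The remaining inequality is homogeneous, so we may normalise $u=d_{i-1}$ and $v=d_i$ by $u+v=1$. With $p=a-1$,

$$F(x_{i-1})-F(x_i)=a(2u^p+1-v^p)\ge a(2u^p+pu),$$

and symmetrically $F(x_i)-F(x_{i+1})\ge a(2v^p+pv)$. The interpolating slope is $v/u$ times the first difference plus $u/v$ times the second. Thus $F'(x_i)\ge a(2vu^{-q}+2uv^{-q}+p)$, and

$$w_{ii}=F'(x_i)-2K(u)-2K(v)+K(1)\ge2a\big[q(u^{-q}+v^{-q}-1)-(u^p-u)-(v^p-v)\big].$$

Now $u^p-u\le qu^{p}\log(1/u)\le qu^{-q}/e$, and $1\le(u^{-q}+v^{-q})/2$. Therefore

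$$w_{ii}\ge aq\,(1-2/e)\,(u^{-q}+v^{-q}).$$

As $1-2/e>1/4$, the errors are absorbed and (18) follows.

For $i=1$, remove only particles 1 and 2. Then $F'$ is increasing on $[x_2,x_1]$, so $F'(x_1)\ge2ad_1^{-q}-2\tau/d_1$. This gives $w_{11}\ge(2aq-o(1))d_1^{-q}$. The case $i=N$ is symmetric.

By (7), $d_1\le C\delta$. Hence $u\cdot Hu\ge w_{11}u_1^2$ proves (G3).

*Step 3: the convex set.* Let $\mathcal C$ be defined by (18), $d_i\ge1$ and $|x_i|\le CL$ for all $i$. Since $K''$ is positive and decreasing on $(0,\infty)$, the function $2K(u)+2K(v)-K(u+v)$ is convex. Hence $w_{ii}$ is a concave function of the configuration, and $\mathcal C$ is convex. On $\mathcal C$ we have $H\ge c\,\mathrm{diag}(r_j^{-q})$, and the moment conditions of Proposition 6 hold pointwise.

*Step 4: proof of (G1).* For a stable configuration, Steps 1 and 3 give

$$\mathcal D[\log w]\le C\delta^{-a}\Big(\sum_jr_j|\partial_j\log w|\Big)^2 .$$

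It suffices to bound the sum by a constant. Moving each $x_j$ by at most $\epsilon r_j$ changes every gap by a factor $1+O(\epsilon)$. By (17) it changes $w_{lm}$, for $l<m$, by such a factor too.

For $w_{ii}$, the three local terms contribute $O(r_i^{-q})$ to $\sum_jr_j|\partial_jw_{ii}|$. Comparison with an integral gives $\sum_{j\ne i}r_j|K'(x_i-x_j)|\le Cr_i^{-q}$. The remaining term is $\partial_iH_{ii}=U_i'''(x_i)$. Since $U_i''''<0$ between the neighbours of $x_i$, Taylor's formula and (4) at $y=x_i\pm r_i$ give

$$-\tau\le\tau r_i+\tfrac12H_{ii}r_i^2-\tfrac16|U_i'''(x_i)|\,r_i^3.$$

By (18), both $r_i^{-q}$ and $H_{ii}$ are $O(w_{ii})$. So $\sum_jr_j|\partial_jw_{ii}|\le Cw_{ii}$. This proves (G1), and Theorem 1 in this regime. ∎

## 5. Discussion and conclusions

At fixed temperature, the limit law of $x_{\max}$ is decided by the sign of $k(k+1)$. When it is positive, the outermost particle fluctuates by a vanishing fraction of the gap to its neighbour, and the law is Gaussian. In this range Theorem 1 proves the agreement with the Hessian exponent observed in [1]. When it is negative, many weakly coupled particles compete for the maximum, and the law is Gumbel. The two solvable models are exactly the points where the edge coupling stays of order one.

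The large parameters that control these limits can grow very slowly. At $k=1/2$ the coupling is $\delta^{-k}=N^{3/35}$, and at $k=-1/2$ we have $n\asymp N^{1/21}$. Both powers are below 2 at $N=512$. This plausibly explains the apparent collapse onto other scaling functions in [1].

Some questions remain. In the Gaussian range the variance is determined up to constants, and at $k=1$ only up to a factor $N^{o(1)}$. Its exact amplitude should be governed by a semi-infinite crystal at the edge. We have also not obtained a rate in Theorem 2, or treated temperatures that depend on $N$.

## Appendix A. Counting particles near the edge

We prove Proposition 5. The configuration is stable throughout.

### A.1 The macroscopic scale

Average (4) over $y$ with law $\rho/N$, and sum over $i$. Since $|g*\rho|\le CL^2$ on the hull,

$$\iint_{x\ne y}g(x-y)\,d(\nu-\rho)^{\otimes2}+\int\zeta\,d\nu\le N\tau+CL^2.$$

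For $k<0$ the double integral is a positive multiple of $\int|q|^{k-1}|\hat\nu-\hat\rho|^2dq$.

For $k>0$ write $g(x)=\Gamma(k)^{-1}\int_0^\infty e^{-q|x|}q^{k-1}dq$. The range $q>N/L$ contributes at least $-CN(N/L)^k$, because only the cross term is negative and $\rho\le CN/L$. Restoring the diagonal for $q\le N/L$ costs the same amount and makes each such $q$ contribute nonnegatively. We keep only $q\in[1/L,2/L]$.

In both cases Plancherel's theorem gives

$$\Big|\int\phi(x/L)\,d(\nu-\rho)\Big|\le N^{1-c}\big(\|\phi\|_2+\|\phi''\|_2\big).$$

Smoothing indicator functions proves the discrepancy bound.

In particular the rescaled measures converge weakly. Hence $N^{-1}\int U\,d\rho=\mu_0+o(L^2)$. Truncating $g$ at a large height if $k>0$, we also get $U_i(x_i)\ge\mu_0+\zeta(x_i)-o(L^2)$. Comparing these through (4) shows that $\zeta(x_i)=o(L^2)$, and so

$$x_1=R+o(L),\qquad x_N=-R+o(L),\qquad\mu=\mu_0+o(L^2). \tag{A1}$$

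### A.2 An exact identity

Let $f(t)=U(x_1-t)-\mu$ and $Q(\ell)=\ell^{-s}f(-\ell)$. For $\ell>0$,

$$Q''(\ell)=\frac{2\sin\pi s}\pi\int_0^\infty\frac{f(t)\,dt}{t^s(t+\ell)^3}. \tag{A2}$$

To see this, start from M. Riesz's balayage formula [20]. For $|k|<1$ and $u\ge0$ it reads

$$(\ell+u)^{-k}=\frac{\sin\pi s}\pi\int_0^\infty\Big(\frac\ell t\Big)^s\frac{|t-u|^{-k}}{t+\ell}\,dt. \tag{A3}$$

Dividing by $\ell^s$ and differentiating twice gives (A2) for each interaction term. For the monomials $1,t,t^2$, (A2) is a Beta integral.

If $k<-1$, then $f(0)=0$. So $f$ is a combination of $t$, $t^2$ and the functions $|t-t_j|^{-k}-t_j^{-k}$. For these, both sides of (A2) are analytic in $-2<\mathrm{Re}\,k<0$, and the identity extends.

Directly from the definition, $|Q'(L)|\le CL^\gamma$. We next prove that, for $\delta\le\ell\le L$,

$$|Q(\delta)|\le CL^\gamma\delta,\qquad\ell|Q''(\ell)|+\ell^2|Q'''(\ell)|\le CL^\gamma\big[(\delta/\ell)^c+\ell/L\big]. \tag{A4}$$

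We use repeatedly that $L^\gamma=\delta^{-1-\gamma}$ and $s+k=\gamma$.

### A.3 Proof of (A4) for $0<k<1$

Here $f\ge0$. So $Q$ is convex, $Q'\le CL^\gamma$ on $(0,L]$, and $|Q'''|\le3Q''/\ell$.

For $t\le t_N$, (5) gives $\int_0^tf\le CM(2t)^kt^{1-k}+\tau t$. For $t\ge t_N\asymp L$ we have simply $\int_0^tf\le Ct^3$. A dyadic decomposition of (A2) gives, for $\ell\le L$,

$$\ell^{2+\gamma}Q''(\ell)\le C\Big[\sum_{p\ge0}2^{-p(2+\gamma)}M(2^p\ell)^k+\tau\ell^k+(\ell/\delta)^{1+\gamma}\ell/L\Big]. \tag{A5}$$

Expanding $(\ell^sQ)''=U''(x_1+\ell)\ge cM(\ell)\ell^{-k-2}$ gives

$$cM(\ell)+s\gamma\,\ell^\gamma Q\le2s\,\ell^{1+\gamma}Q'+\ell^{2+\gamma}Q''. \tag{A6}$$

Let $B=\sup_\ell M(\ell)(1+\ell/\delta)^{-1-\gamma}$. This is finite, and the ratio is at most 1 for $\ell\ge L$. Since $\tau\delta^k\le1$, the right side of (A6) is at most $C(1+B^k)(1+\ell/\delta)^{1+\gamma}$. Hence $B\le C(1+B^k)$, and $B\le C$ because $k<1$. Now (A5) and (A6) give (A4).

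### A.4 Proof of (A4) for $-2<k<-1$

By (6), $|f(t)|\le C(t^a+\tau t)$ on $[0,t_N]$, while $|f(t)|\le Ct^2$ beyond. For $\ell\le L$, (A2) then gives

$$\ell|Q''|+\ell^2|Q'''|\le C\big(\ell^{-1-\gamma}+\tau\ell^{-s}+\ell L^{-s}\big).$$

Integrate $Q''$ down from $L$. Then integrate $Q'$ up from 1, where $|Q(1)|\le C\tau$ by (6). Since $-1<\gamma<0$ and $s>1$, this yields

$$|Q(\ell)|\le C(\ell^{-\gamma}+\tau+L^\gamma\ell)\qquad(1\le\ell\le L).$$

These bounds imply (A4), and also (8) for $1\le\ell\le L$. For $\ell\le1$, (8) follows from (6). For $\ell\ge L$ it follows from $|f(-\ell)|\le C\ell^2$.

### A.5 Conclusion

By (A4), $|Q'|\le CL^\gamma$ and $|Q|\le CL^\gamma\ell$ on $[\delta,L]$. This proves (8). The upper bound in (7) follows from

$$\ell^{k+3}\,|(\ell^sQ)'''|=|k(k+1)(k+2)|\sum_j(1+t_j/\ell)^{-2-2\gamma}. \tag{A7}$$

For the lower bound, (A1) and (3) show that $Q'(\epsilon L)/\kappa\to1$ when $N\to\infty$ and then $\epsilon\to0$. Fix a small $\epsilon$ and let $\delta/\epsilon\le\ell\le\epsilon L$. By (A4), $Q/(\kappa\ell)$ and $Q'/\kappa$ are then close to 1, while $\ell Q''/\kappa$ and $\ell^2Q'''/\kappa$ are close to 0.

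Since $s\ne1$, the sum in (A7) is therefore at least $c(\ell/\delta)^{1+\gamma}$. By the upper bound on $M$, the terms with $t_j>B\ell$ contribute at most $CB^{-1-\gamma}(\ell/\delta)^{1+\gamma}$. For a large constant $B$ we get $M(B\ell)\ge c(\ell/\delta)^{1+\gamma}$. Monotonicity and $M\ge1$ complete the proof of (7). ∎

## Appendix B. The thermal boundary layer

We prove Lemma 7. In the variable $y$, write $\rho=n\rho_0(y)\,dy$ and $\xi(y)=\beta\zeta(R+\lambda y)$. With $y_\pm=\max(\pm y,0)$, on $|y|\le Y$ we have

$$\rho_0=y_-^\gamma+O(N^{-c}),\qquad \xi=y_+^{1+s}+O(N^{-c}).$$

There $\tilde\nu=ne^{-\xi-\Phi}dy$, where $\Phi(y)=\beta\tilde h(R+\lambda y)+\text{const}$ is defined on the whole line. The mass condition in (16) gives $|\Phi(0)|\le C\tau$, so $|\Phi(y)|\le C\tau+N^{-c}|y|^a$ everywhere.

The product $\beta n\lambda^a$ does not depend on $N$. Hence there is a constant $c_0>0$ such that

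$$\mathcal L\Phi:=(-\Delta)^s\Phi-c_0\big(e^{-\xi-\Phi}-\rho_0\big)=0\qquad(|y|<Y).$$

*An approximate solution.* The kernel in (A3) is the Poisson kernel of a half-line for $(-\Delta)^s$. Applied to $\log t$, it gives $\log\ell+\pi\cot\pi s$. Therefore

$$\Phi_0(y)=-\gamma\log|y|-\mathbf 1_{y>0}\log\omega$$

satisfies $(-\Delta)^s\Phi_0=0$ for $y>0$. By scaling, $(-\Delta)^s\Phi_0=O(|y|^{-2s})$ for $y<0$.

Let $F^\sharp$ denote the convolution of $F$ with a fixed smooth probability density supported in $[-3,-2]$. Then $e^{-\Phi_0^\sharp}=|y|^\gamma+O(1)$ for $y\le0$, and so

$$|\mathcal L\Phi_0^\sharp|\le C(1+y_+)^{-3}\qquad(|y|<Y).$$

*Barriers.* For $y>0$ and $-1<p<2s$ we have the standard formula

$$(-\Delta)^sy_+^p=\pi^{-1}\Gamma(1+p)\,\Gamma(2s-p)\sin\big(\pi(s-p)\big)\,y^{p-2s}.$$

Let $\psi=(y^{-\gamma/2}\mathbf 1_{y>0})^\sharp$. It is nonnegative and tends to 0 at infinity. Its fractional Laplacian is bounded, and is at least $c(1+y_+)^{-3}$ for $y\ge-1$.

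Let $\varphi=(|y|^a)^\sharp$. Its fractional Laplacian is bounded and supported in $[-3,-2]$. For $\epsilon\in(0,1)$ and $\ell\geq1$, put

$$\Psi(y)=\epsilon+\ell^{2s+\gamma/2}\psi(y/\ell)+C_1\tau^{-2}\varphi(y).$$

Since $Y^a=\tau^3$, a large constant $C_1$ ensures that $|\Phi-\Phi_0^\sharp|\le\Psi$ for $|y|\ge Y$. For $|y|<Y$,

$$\pm\mathcal L(\Phi_0^\sharp\pm\Psi)\ge(-\Delta)^s\Psi+c\epsilon\,y_-^\gamma-C(1+y_+)^{-3}.$$

For $y\ge-\ell$ the right side is at least $(c\ell^{\gamma/2}-C)(1+y_+)^{-3}$. For $y\le-\ell$ it is at least $c\epsilon\ell^\gamma-C\ell^{\gamma/2}$. Both are positive for a large $\ell=\ell(\epsilon)$ independent of $N$.

*Comparison.* If $\Phi-\Phi_0^\sharp-\Psi$ were positive somewhere, it would attain a positive global maximum in $|y|<Y$. At that point $0=\mathcal L\Phi\ge\mathcal L(\Phi_0^\sharp+\Psi)>0$, which is impossible. The lower barrier works in the same way, so $|\Phi-\Phi_0^\sharp|\le\Psi$ everywhere.

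On $b/2\le y\le\tau$ we have $\Psi\le\epsilon+o(1)$ and $\Phi_0^\sharp=\Phi_0+o(1)$. As $\epsilon$ is arbitrary, the lemma follows. ∎

## Appendix C. The marginal case $k=1$

Fix a stable configuration, a point $z$ of the hull and a small $\epsilon>0$. We show that

$$\theta(r):=r\sum_j(r+|x_j-z|)^{-3}\ge LN^{-\epsilon}\qquad(\delta N^\epsilon\le r\le LN^{-\epsilon}). \tag{C1}$$

This suffices. Taking $r=1$ gives $U''\ge N^c$ on the hull, hence (G1). Next take $z=x_1$. By (11), $M(t)\le CLt^2$ for $t\ge\delta$, so the particles with $t_j>N^{2\epsilon}r$ contribute only $O(LN^{-2\epsilon})$ to $\theta(r)$. Thus $M(t)\ge N^{-C\epsilon}(t/\delta)^2$ for $t\le L$. The argument in (12) then gives (G3) with an extra factor $N^{C\epsilon}$. Since (G2) was proved in Section 4.3, the variance is $\delta^3N^{o(1)}=N^{-1/2+o(1)}$.

To prove (C1), let $g_r(x)=(x^2+r^2)^{-1/2}$, and define

$$W_r(y)=\mu-\frac{y^2}2-\sum_jg_r(y-x_j),\qquad \Pi(r)=\frac{|W_r(z)|}r+|W_r'(z)|,\qquad\phi(r)=\frac1{r^2}+\frac\tau r.$$

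Let $\mathcal N(r)$ count the particles within distance $r$ of $z$. Direct estimates of the kernels give

$$\frac{\mathcal N(r)}{8r^2}\le\theta(r)\le C\sum_{p\ge0}2^{-p}\frac{\mathcal N(2^pr)}{(2^pr)^2},\qquad\Pi(2r)\le\Pi(r)+C\theta(r). \tag{C2}$$

They also show that, on $|y-z|\le r$, $W_r$ differs from its tangent at $z$ by at most $Cr(\theta+r)$.

*$\Pi$ grows slowly.* Any $\mathcal N$ points in an interval of length $2r$ have pair energy at least $c\mathcal N^2r^{-1}\log\mathcal N$, by Cauchy–Schwarz at each fixed index difference. Stability gives

$$\sum_{j\ne i}(g-g_r)(x_i-x_j)\le W_r(x_i)+1/r+\tau.$$

Averaging over the particles within $r$ of $z$ gives $\mathcal Nr^{-2}\log\mathcal N\le C(\Pi+\theta+r+\phi)$. So for every fixed $\epsilon'>0$,

$$\mathcal N(r)/r^2\le\epsilon'\big(\Pi+\theta+\sqrt{rL}\big)+C_{\epsilon'}\phi.$$

For $r\ge L$ this holds because $N/L^2=o(L)$.

Write $F^*(r)=\sup_{p\ge0}2^{-p/2}F(2^pr)$, which is finite for $F=\theta$ and $F=\Pi$. By (C2),

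$$\theta^*\le C\epsilon'\big(\Pi^*+\theta^*+\sqrt{rL}\big)+C_{\epsilon'}\phi,\qquad\Pi^*\le\Pi+C\theta^*.$$

For small $\epsilon'$ we can absorb $\theta^*$, and obtain

$$\Pi(2r)\le(1+C\epsilon')\Pi(r)+C\epsilon'\sqrt{rL}+C_{\epsilon'}\phi(r). \tag{C3}$$

The pair energy bound for the whole gas, together with (4), gives $\mu\ge cL^2$. Hence for $r'\in[L,2L]$,

$$\Pi(r')\ge|\mu-z^2/2|/2L+|z|-o(L)\ge cL.$$

Iterating (C3) from $r$ up to such an $r'$ gives $cL\le N^{C\epsilon'}(\Pi(r)+C_{\epsilon'}\phi(r))+C\epsilon'L$. In the range of (C1), $\phi(r)\le2LN^{-\epsilon}$. Choosing $\epsilon'$ much smaller than $\epsilon$ yields $\Pi(r)\ge LN^{-\epsilon/2}$.

*$\theta$ controls $\Pi$.* By (11) the hull has length at least $cL/\sqrt{\log N}$. It therefore contains an interval of length $r$ with endpoint $z$. At least half of this interval lies at distance at least $r/(4\mathcal N(2r)+4)$ from all particles. On that subset use (5) and

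$$W_r=\sum_j(g-g_r)(\cdot-x_j)-(U-\mu),\qquad0\le g-g_r\le C\min(|x|^{-1},\,r^2|x|^{-3}).$$

The mean of $|W_r|$ over the subset is then at most $Cr(\theta\log N+\phi)$. The mean absolute value of the tangent there is at least $cr\Pi$. Hence $\Pi\le C(\theta\log N+\phi+r)$, which proves (C1). ∎

## References

1. J. Kethepalli, M. Kulkarni, A. Kundu, S. N. Majumdar, D. Mukamel, G. Schehr, *Edge fluctuations and third-order phase transition in harmonically confined long-range systems*, J. Stat. Mech. (2022) 033203; arXiv:2112.00700.
2. S. Agarwal et al., *Harmonically confined particles with long-range repulsive interactions*, Phys. Rev. Lett. 123 (2019) 100603.
3. C. A. Tracy, H. Widom, Commun. Math. Phys. 159 (1994) 151; J. Ramírez, B. Rider, B. Virág, J. Amer. Math. Soc. 24 (2011) 919.
4. A. Dhar, A. Kundu, S. N. Majumdar, S. Sabhapandit, G. Schehr, *Exact extremal statistics in the classical 1d Coulomb gas*, Phys. Rev. Lett. 119 (2017) 060601.
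5. S. Agarwal, M. Kulkarni, A. Dhar, *Some connections between the classical Calogero–Moser model and the log gas*, arXiv:1903.09380.
6. L. Touzo, P. Le Doussal, G. Schehr, *Fluctuations in the active Dyson Brownian motion and the overdamped Calogero–Moser model*, arXiv:2307.14306.
7. S.-S. Byun, Y.-W. Lee, E. Yoo, *Confinement transitions in half-space constrained Riesz gases*, arXiv:2608.11813.
8. Y. Li, Q. Wang, *Wall pressure and confinement transitions in Riesz gases*, arXiv:2612.48113.
9. P. Le Doussal, G. Schehr, *Cumulants and large deviations for the linear statistics of the one-dimensional trapped Riesz gas*, arXiv:2408.04437.
10. J. Boursier, *Optimal local laws and CLT for the circular Riesz gas*, arXiv:2112.05881.
11. L. Peilen, S. Serfaty, *Local laws and fluctuations for super-Coulombic Riesz gases*, arXiv:2511.18623.
12. Y. R. Pei, *Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases*, arXiv:2609.28503.
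13. G. Lambert, *Poisson statistics for Gibbs measures at high temperature*, arXiv:1912.10261.
14. H. J. Brascamp, E. H. Lieb, J. Funct. Anal. 22 (1976) 366.
15. M. Petrache, S. Serfaty, *Next order asymptotics and renormalized energy for Riesz interactions*, J. Inst. Math. Jussieu 16 (2017) 501.
16. E. Thoma, *A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits*, arXiv:2501.02733.
17. S. Armstrong, S. Serfaty, *Local laws and rigidity for Coulomb gases at any temperature*, arXiv:1906.09848.
18. D. Padilla-Garza, L. Peilen, E. Thoma, *Emergence of a Poisson process in weakly interacting particle systems*, arXiv:2405.02625.
19. L. H. Y. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
20. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
21. L. Silvestre, *Regularity of the obstacle problem for a fractional power of the Laplace operator*, Comm. Pure Appl. Math. 60 (2007) 67.
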